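# Far-field asymptotics of the two-layered Green function for an arbitrary Lipschitz interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two homogeneous lossless media in $\mathbb R^d$, $d\ge2$, are separated by the graph of a Lipschitz function, on which nothing else is assumed. We prove that the limiting absorption principle holds at every frequency, and that the limit is the only solution satisfying the Sommerfeld condition in the mean. The Green function has a far-field pattern in the directions that eventually stay clear of the interface. Any remaining power is described by a measure on a null set of horizon directions. This measure vanishes for wedges, cones and interfaces of bounded height, but it can be nonzero for a smooth interface whose slope tends to zero. For every interface of bounded height in two dimensions, we obtain the far-field expansion with the sharp uniform remainder $O(|x|^{-3/4})$.

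## 1. Introduction

We study the behavior at infinity of time-harmonic waves in two media with an unbounded interface. Integral equation methods and imaging algorithms for such media rest on two facts: a radiation condition singles out the Green function, and this function has a far-field pattern. Existing proofs of these facts use a special shape of the interface at infinity.

Write $x=(x',x_d)$, $r=|x|$, $\hat x=x/r$ and $B_R=\{r<R\}$. Let $f:\mathbb R^{d-1}\to\mathbb R$ be globally Lipschitz, and put
$$\Gamma=\{x_d=f(x')\},\qquad \Omega_\pm=\{x_d\gtrless f(x')\}.$$
The upward unit normal on $\Gamma$ is $\nu$. The wave number is $k(x)=k_\pm>0$ in $\Omega_\pm$, with $k_+\ne k_-$. We seek $u\in H^2_{loc}(\mathbb R^d)$ with
$$\Delta u+k^2u=-g\quad\text{in }\mathbb R^d,\tag{1.1}$$
$$\lim_{R\to\infty}\frac1R\int_{B_R}|\partial_ru-iku|^2dx=0.\tag{1.2}$$
Equation (1.1) includes the continuity of $u$ and $\partial_\nu u$ across $\Gamma$. Condition (1.2) follows from the pointwise Sommerfeld condition. The Green function $G(x,y)$ corresponds to $g=\delta_y$.

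For $d=2$ and $f=0$, Li, Yang, Zhang and Zhang [1] applied the steepest descent method to the explicit formula for $G$. They proved that
$$G(x,y)=\frac{e^{ik_\pm r}}{\sqrt r}G^\infty(\hat x,y)+O(r^{-3/4}),\qquad \pm x_2>0,\tag{1.3}$$
uniformly in the direction, and that the exponent is attained at the critical angles. They deduced the same expansion for scattering by compact perturbations of the flat interface.

For bounded $f$ there is a solvability theory whose radiation conditions are imposed in half-spaces away from $\Gamma$; see [4, 5] for sound-soft surfaces and [12, 17] for penetrable ones. A Sommerfeld condition for the sound-soft Green function was proved in [8], and the far field of a step-like surface was found in [13].

For unbounded $f$ such half-spaces need not exist. Eidus [6] proved limiting absorption for cone-like interfaces, on which $x\cdot\nu$ is bounded. The results of [10, 15] also restrict the size or the sign of $x\cdot\nu$. Fouassier [7] combined the multipliers of Perthame and Vega [14] with the vertical derivative. She obtained bounds uniform in the absorption, including an $L^2(\Gamma)$ bound, without a condition on $x\cdot\nu$. Such bounds produce weak limit points, but do not by themselves show that these are outgoing or unique. To our knowledge, limiting absorption at a prescribed frequency, the solvability of (1.1)–(1.2) and the existence of a far field have remained open for general $f$.

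We prove three main results.

1. For every Lipschitz $f$, problem (1.1)–(1.2) has exactly one solution, and it is the limit of the solutions with absorption (Theorem 2.6).
2. Away from a closed null set of directions, this solution is a spherical wave in the mean-square sense. The remainder defines a measure on that set, which completes the power balance (Theorem 3.3). The measure can be nonzero, so (1.3) is false for general $f$ (Proposition 3.5).
3. If $d=2$ and $f$ is bounded, then (1.3) holds, with no decay or periodicity of $f$ (Theorem 4.3).

The usual proofs of a radiation condition use multipliers that grow at infinity. For general $f$ these produce interface terms with no sign and no bound. With bounded multipliers, one needs the distant part of $\Gamma$ to contribute little, uniformly in the absorption, and this is not known in advance. We avoid the difficulty by pairing the absorbed solution with one of its own weak limits (Lemma 2.3). Only the tail of that fixed limit then has to be small. We do this for the sound-soft problem on each side of $\Gamma$ and pass to the transmission problem by duality.

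Sections 2, 3 and 4 contain the three results in turn. Section 5 applies them to buried obstacles, and Section 6 concludes. Two computations are placed in the appendices.

## 2. Limiting absorption and the radiation condition

Put $\langle x\rangle=(1+r^2)^{1/2}$ and $\nabla_\theta=\nabla-\hat x\partial_r$. We use the Agmon–Hörmander spaces [2], with norms
$$\|g\|_{\mathcal B}=\|g\|_{L^2(B_1)}+\sum_{j\ge1}2^{j/2}\|g\|_{L^2(B_{2^j}\setminus B_{2^{j-1}})},\qquad \|u\|^2_{\mathcal B^*}=\sup_{R\ge1}\frac1R\int_{B_R}|u|^2 .$$
The space $\mathcal B^*$ is the dual of $\mathcal B$ under $\int ug$, and $C_c^\infty$ is dense in $\mathcal B$. We write
$$u\simeq v\quad\text{if}\quad R^{-1}\int_{B_R}|u-v|^2\to0\ \text{ as }R\to\infty .$$
Functions on $\Omega_\pm$ are extended by zero.

For $0<\varepsilon\le1/2$ let $\kappa=(1+i\varepsilon)k$. For $g\in L^2$, let $\mathcal G_\varepsilon g\in H^2(\mathbb R^d)$ solve $\Delta u+\kappa^2u=-g$. Let $\mathcal D_\varepsilon g\in H^1_0(\Omega_+)\oplus H^1_0(\Omega_-)$ solve the same equation in $\Omega_+\cup\Omega_-$. Both operators exist because $(1+i\varepsilon)^2$ is not real, and both are symmetric for the bilinear pairing. Constants $C$ never depend on $\varepsilon$ or $R$.

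We need one fact about Lipschitz domains. Suppose that, locally up to $\Gamma$, we have $v\in H^1(\Omega_+)$, $\Delta v\in L^2(\Omega_+)$ and $v|_\Gamma=0$. Then $\nabla v(x',f(x')+t)\to(\partial_\nu v)\nu$ in $L^2_{loc}$ as $t\downarrow0$. This follows from the $L^2$ regularity theorem for harmonic functions [11, 16] after subtracting a Newton potential. It justifies our uses of the divergence theorem.

For a smooth real function $m$ put $Mu=\nabla m\cdot\nabla u+\frac12(\Delta m)u$ and
$$J_m=\operatorname{Re}(\overline{Mu}\,\nabla u)-\tfrac12\big(|\nabla u|^2-\operatorname{Re}(\kappa^2)|u|^2\big)\nabla m-\tfrac14|u|^2\nabla\Delta m .$$
If $\Delta u+\kappa^2u=-g$ in $\Omega_\pm$, with $\varepsilon\ge0$, differentiation gives the Rellich–Morawetz identity
$$\operatorname{div}J_m=\nabla^2m(\nabla u,\nabla\bar u)-\tfrac14(\Delta^2m)|u|^2-\operatorname{Re}\big[(g+2i\varepsilon k^2u)\overline{Mu}\big].\tag{2.1}$$
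The multipliers in the next two lemmas follow [7, 14].

**Lemma 2.1.** *Let $g\in L^2$, and consider either of the cases*

* *$u=\mathcal G_\varepsilon g$, $\ \Omega=\mathbb R^d$, $\ \tau=(1-\varepsilon^2)(k_+^2-k_-^2)|u|^2$;*
* *$u=\mathcal D_\varepsilon g$, $\ \Omega=\Omega_+$, $\ \tau=|\partial_\nu u|^2$.*

*Put $F=\int_\Omega|g|(|u|+|\nabla u|)$. If the derivatives of $m$ of orders one to four are bounded, then*
$$\int_\Gamma|\tau|\le CF,\qquad \int_\Omega\Big(\nabla^2m(\nabla u,\nabla\bar u)-\tfrac14(\Delta^2m)|u|^2\Big)\le CF.\tag{2.2}$$
*The constant depends on $m$ only through those bounds.*

*Proof.* Testing the equation with $\bar u$ and taking imaginary and real parts gives $\varepsilon\|u\|^2_{H^1(\Omega)}\le CF$. So the last term of (2.1) has $L^1$ norm at most $CF$.

In the first case, the jump of $J_m\cdot\nu$ across $\Gamma$ is $\frac12\tau\,\partial_\nu m$. In the second case, this expression is the boundary value of $J_m\cdot\nu$. Integrate (2.1) with $m=x_d$ against cutoffs increasing to $1$. Since $\tau$ has one sign and $\nu_d$ has a positive lower bound, we get the first estimate. For general $m$ the integral over $\Gamma$ is then $O(F)$, which gives the second. ∎

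### 2.1. The sound-soft problem

In this subsection we work in $\Omega_+$, write $k=k_+$, and set
$$\|v\|_X^2=\|v\|^2_{\mathcal B^*}+\|\nabla v\|^2_{\mathcal B^*}+\int_{\Omega_+}\frac{|\nabla_\theta v|^2}{\langle x\rangle}+\int_\Gamma|\partial_\nu v|^2 .$$
By reflection, all results also hold in $\Omega_-$.

**Lemma 2.2.** *For $g\in\mathcal B$ we have $\|\mathcal D_\varepsilon g\|_X\le C\|g\|_{\mathcal B}$.*

*Proof.* Let $v=\mathcal D_\varepsilon g$ and $m_R=(R^2+r^2)^{1/2}$, $R\ge1$. The Hessian of $m_R$ has tangential eigenvalue $1/m_R$ and radial eigenvalue $\phi_R=R^2m_R^{-3}\le1/m_R$. Moreover,
$$|\Delta^2m_R|+|\Delta\phi_R|\le C\langle x\rangle^{-3}.$$
Thus (2.2) bounds $\int\phi_R|\nabla v|^2$ and $\int\langle x\rangle^{-1}|\nabla_\theta v|^2$ by $C(F+\int\langle x\rangle^{-3}|v|^2)$. Testing the equation with $\phi_R\bar v$ gives the same bound for $\int\phi_R|v|^2$. Since $\phi_R\ge c/R$ on $B_R$, we obtain
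$$\|v\|_X^2\le C\|g\|_{\mathcal B}\|v\|_X+C\int\langle x\rangle^{-3}|v|^2.\tag{2.3}$$

If the lemma were false, there would be $v_n=\mathcal D_{\varepsilon_n}g_n$ with $\|v_n\|_X=1$ and $\|g_n\|_{\mathcal B}\to0$. Along a subsequence, $\varepsilon_n$ converges and $v_n\to v$ in $L^2_{loc}(\mathbb R^d)$. Since $\int_{r>R}\langle x\rangle^{-3}|v_n|^2\le CR^{-2}$, (2.3) shows that $v\ne0$.

By (2.2), $\partial_\nu v_n\to0$ in $L^2(\Gamma)$. Hence $v$, extended by zero, solves a constant-coefficient Helmholtz equation in $\mathbb R^d$. It is analytic and vanishes in $\Omega_-$, a contradiction. ∎

The next lemma is the main step.

**Lemma 2.3.** *Let $g\in L^2$ have compact support. Let $v$ be a weak $H^1_{loc}$ limit of $v_\varepsilon=\mathcal D_\varepsilon g$ along a sequence $\varepsilon\to0$. Then $\|v\|_X\le C\|g\|_{\mathcal B}$ and $\nabla v\simeq ik\hat xv$.*

*Proof.* The bound follows from weak lower semicontinuity. In particular,
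$$t(R)^2:=\int_{r>R}\Big(\frac{|\nabla_\theta v|^2}{r}+\frac{|v|^2}{r^3}\Big)+\int_{\Gamma\setminus B_R}|\partial_\nu v|^2\longrightarrow0\quad\text{as }R\to\infty.$$
Put $\eta=\varepsilon k$ and $\alpha=(d-1)/2$, and define
$$Y_\varepsilon=\partial_rv_\varepsilon+\Big(\frac\alpha r-i\kappa\Big)v_\varepsilon,\qquad Y=\partial_rv+\Big(\frac\alpha r-ik\Big)v,$$
$$Q=\nabla_\theta v_\varepsilon\cdot\nabla_\theta\bar v+\frac{\alpha(\alpha-1)}{r^2}v_\varepsilon\bar v,\qquad Z=e^{-\eta r}\big[(Y_\varepsilon\bar Y-Q)\hat x+\bar Y\nabla_\theta v_\varepsilon+Y_\varepsilon\nabla_\theta\bar v\big].$$
In $\Omega_+$, outside a ball containing the support of $g$, we have
$$\operatorname{div}Z=2\Big(\eta+\frac1r\Big)e^{-\eta r}Q.\tag{2.4}$$
This is verified in Appendix A. Since $\eta e^{-\eta r}\le1/r$, it gives $|\operatorname{div}Z|\le4|Q|/r$. On $\Gamma$ both functions vanish, so $|Z\cdot\nu|\le C|\partial_\nu v_\varepsilon||\partial_\nu v|$. The exponential factor makes $Z$ integrable at infinity.

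Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $\chi'>0$ on $(1,2)$. Integrating $\operatorname{div}(\chi(r/R)Z)$ over $\Omega_+$ gives, for large $R$,
$$\Big|\frac1R\int\chi'(r/R)e^{-\eta r}Y_\varepsilon\bar Y\Big|\le C\int_{r>R}\frac{|Q|}r+C\int_{\Gamma\setminus B_R}|\partial_\nu v_\varepsilon||\partial_\nu v|\le C\|v_\varepsilon\|_X\,t(R).$$
The integral on the left is over a bounded set. For fixed $R$ we may therefore let $\varepsilon\to0$, and Lemma 2.2 yields
$$\frac1R\int\chi'(r/R)|Y|^2\le C\|g\|_{\mathcal B}\,t(R).$$
Hence $\partial_rv\simeq ikv$. Finally, $\nabla_\theta v\simeq0$ because $t(R)\to0$. ∎

**Lemma 2.4.** *For every $g\in\mathcal B$ there is a function $\mathcal Dg$ such that, as $\varepsilon\to0$,*
$$\mathcal D_\varepsilon g\to\mathcal Dg\ \text{ in }H^1_{loc},\qquad \partial_\nu\mathcal D_\varepsilon g\to\partial_\nu\mathcal Dg\ \text{ strongly in }L^2(\Gamma).$$
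*It satisfies $\|\mathcal Dg\|_X\le C\|g\|_{\mathcal B}$ and $\nabla\mathcal Dg\simeq ik\hat x\,\mathcal Dg$.*

*Proof.* By Lemma 2.2 and density, we may assume that $g$ has compact support. Take $v$ as in Lemma 2.3 and put $\tilde v=e^{-\eta\langle x\rangle}v\in H^1_0(\Omega_+)$, where $\eta=\varepsilon k$. Then
$$(\Delta+\kappa^2)\tilde v=-e^{-\eta\langle x\rangle}\Big[g+2\eta\big(\nabla\langle x\rangle\cdot\nabla v-ikv\big)+\big(\eta\Delta\langle x\rangle+\eta^2\langle x\rangle^{-2}\big)v\Big].$$
By Lemma 2.3, the terms after $g$ in the bracket are bounded by $\eta w$, for a fixed function $w\simeq0$. So there are numbers $\delta_j\to0$ with
$$\|\eta e^{-\eta\langle x\rangle}w\|_{\mathcal B}\le\sum_{j\ge0}\eta2^je^{-\eta2^{j-1}}\delta_j .$$
This tends to zero with $\eta$. Thus $(\Delta+\kappa^2)\tilde v\to-g$ in $\mathcal B$, and Lemma 2.2 gives $\|\mathcal D_\varepsilon g-\tilde v\|_X\to0$. All the assertions follow with $\mathcal Dg=v$. ∎

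### 2.2. The transmission problem

From now on $\mathcal D$ acts on both sides of $\Gamma$. Let $\mathcal O$ be the closure in $\mathcal B^*$ of
$$\mathcal O_0=\{\psi+\mathcal Dh:\ \psi\in C_c^\infty(\mathbb R^d),\ h\in L^2\text{ with compact support}\}.$$

**Lemma 2.5.** *Let $g\in\mathcal B$ and $u_\varepsilon=\mathcal G_\varepsilon g$. Then*
$$\sum_{j=0}^2\|\nabla^ju_\varepsilon\|_{\mathcal B^*}+\|u_\varepsilon\|_{L^2(\Gamma)}\le C\|g\|_{\mathcal B}.\tag{2.5}$$
*Every weak local limit of $u_\varepsilon$ as $\varepsilon\to0$ belongs to $\mathcal O$.*

*Proof.* Let $\mathcal T_\varepsilon h$ be the value of $\partial_\nu\mathcal D_\varepsilon h$ from above minus its value from below. By Lemmas 2.2 and 2.4, the operators $\mathcal T_\varepsilon:\mathcal B\to L^2(\Gamma)$ are uniformly bounded and converge strongly to an operator $\mathcal T$. Let $\mathcal P_\varepsilon,\mathcal P:L^2(\Gamma)\to\mathcal B^*$ be their transposes. In the sense of distributions,
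$$(\Delta+\kappa^2)\mathcal D_\varepsilon h=-h+(\mathcal T_\varepsilon h)\delta_\Gamma .$$
Pairing this with $w\in H^2(\mathbb R^d)$ shows that
$$w=-\mathcal D_\varepsilon(\Delta+\kappa^2)w+\mathcal P_\varepsilon(w|_\Gamma).\tag{2.6}$$

Take $w=u_\varepsilon$. With interior estimates for the Laplacian, we get
$$\sum_{j=0}^2\|\nabla^ju_\varepsilon\|_{\mathcal B^*}\le C\big(\|g\|_{\mathcal B}+\|u_\varepsilon\|_{L^2(\Gamma)}\big).$$
By (2.2), $\|u_\varepsilon\|^2_{L^2(\Gamma)}$ is at most $C\|g\|_{\mathcal B}$ times the left side. This proves (2.5).

Suppose that $u_\varepsilon\rightharpoonup u$ locally. Then $u_\varepsilon|_\Gamma\rightharpoonup u|_\Gamma$ in $L^2(\Gamma)$. Since $\mathcal T_\varepsilon$ converges strongly, (2.6) passes to the limit:
$$u=\mathcal Dg+\mathcal P(u|_\Gamma).$$
In the same way, $\mathcal P(\psi|_\Gamma)=\psi+\mathcal D(\Delta+k^2)\psi\in\mathcal O_0$ for $\psi\in C_c^\infty$. These traces are dense in $L^2(\Gamma)$, so $u\in\mathcal O$. ∎

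**Theorem 2.6.** *Let $f$ be any Lipschitz function and let $g\in\mathcal B$. Problem (1.1)–(1.2) has exactly one solution $u=\mathcal Gg\in H^2_{loc}(\mathbb R^d)$. It satisfies the bound (2.5) and $\nabla u\simeq ik\hat xu$. Moreover, $\mathcal G_\varepsilon g\to\mathcal Gg$ in $H^1_{loc}$ as $\varepsilon\to0$.*

*Proof.* **Existence.** Let $u$ be a weak limit as in Lemma 2.5. It satisfies (1.1) and (2.5). For $0<s<1$ let $N_s=\{|x_d-f(x')|<s\}$. The Sobolev inequality on vertical segments and (2.5) give
$$\frac1R\int_{B_R\cap N_s}(|u|^2+|\nabla u|^2)\le Cs\|g\|_{\mathcal B}^2 .$$
Given $\delta>0$, choose $v\in\mathcal O_0$ with $\|u-v\|_{\mathcal B^*}\le\delta$. On each side of $\Gamma$ we have $(\Delta+k^2)(u-v)\in L^2$. Caccioppoli's inequality, with a cutoff vanishing on $N_{s/2}$, gives
$$\limsup_{R\to\infty}\frac1R\int_{B_R\setminus N_s}|\nabla(u-v)|^2\le C\delta^2s^{-2}.$$
Since $\nabla v\simeq ik\hat xv$, it follows that
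$$\limsup_{R\to\infty}\frac1R\int_{B_R}|\nabla u-ik\hat xu|^2\le C\big(s\|g\|^2_{\mathcal B}+\delta^2s^{-2}\big).$$
Let $\delta\to0$ and then $s\to0$.

**Uniqueness.** Let $w$ solve (1.1)–(1.2) with $g=0$. Green's formula gives $\operatorname{Im}\int_{\partial B_r}\bar w\,\partial_rw=0$, and hence
$$\int_{B_R}k^{-1}|\partial_rw-ikw|^2=\int_{B_R}\big(k^{-1}|\partial_rw|^2+k|w|^2\big).$$
Thus $w\simeq0$, and $\nabla w\simeq0$ by Caccioppoli's inequality. Let $U$ be a solution constructed above with source $h\in C_c^\infty$. Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty$ equals $1$ near the origin. Then
$$\int wh=\lim_{R\to\infty}\int\nabla\zeta_R\cdot(w\nabla U-U\nabla w)=0,$$
because $U,\nabla U\in\mathcal B^*$. So $w=0$.

All weak limits of $\mathcal G_\varepsilon g$ therefore coincide. Convergence in $H^1_{loc}$ follows from (2.5) and compactness. ∎

**Remark 2.7.** The Green function is $G(\cdot,y)=E_y+\mathcal Gg_y$, where $E_y$ has compact support and $g_y=\delta_y+(\Delta+k^2)E_y\in L^2$. For $y\notin\Gamma$, take $E_y$ to be a cut-off fundamental solution with wave number $k(y)$. For $d\le3$, a cut-off fundamental solution of the Laplacian works for every $y$, and $g_y$ then depends continuously on $y$ in $\mathcal B$. So all asymptotic statements below about $\mathcal Gg$ apply to $G(\cdot,y)$.

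## 3. Far-field asymptotic analysis of $G(x,y)$ for a general interface

The functions
$$f^*(x')=\limsup_{t\to\infty}\frac{f(tx')}t,\qquad f_*(x')=\liminf_{t\to\infty}\frac{f(tx')}t$$
are Lipschitz and positively homogeneous of degree one. On the unit sphere, define the open sets of *free directions* and the *horizons* by
$$\Sigma_+=\{\theta_d>f^*(\theta')\},\qquad\Sigma_-=\{\theta_d<f_*(\theta')\},$$
$$\Lambda_+=\{\theta_d=f^*(\theta')\},\qquad\Lambda_-=\{\theta_d=f_*(\theta')\}.$$
The horizons are closed and have surface measure zero. A ray in any remaining direction crosses $\Gamma$ at arbitrarily large distances.

The functions $f(t\,\cdot)/t$ are uniformly Lipschitz. So for compact $K\subset\Sigma_\pm$ and large $r$, the set $rK$ lies in $\Omega_\pm$ at distance at least $cr$ from $\Gamma$.

For $A\in L^2(\mathbb S^{d-1})$ put
$$W_\pm A=e^{ik_\pm r}r^{-(d-1)/2}A(\hat x).$$
Then $R^{-1}\int_{B_R}|W_\pm A|^2=\|A\|_{L^2}^2$ for all $R$. Consequently, for each sign, the functions that are $\simeq W_\pm A$ for some $A$ form a closed subspace of $\mathcal B^*$.

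The next two lemmas use multipliers homogeneous of degree one, an idea from Yafaev's work on many-body scattering [18].

**Lemma 3.1.** *For $u\in\mathcal O$ there are finite positive measures $\lambda_\pm$, carried by $\Sigma_\pm\cup\Lambda_\pm$, such that*
$$\lim_{R\to\infty}\frac1R\int_{\Omega_\pm}\chi(r/R)\,a(\hat x)|u|^2=\int_0^\infty\chi\,dt\int a\,d\lambda_\pm\tag{3.1}$$
*for all $a\in C(\mathbb S^{d-1})$ and all $\chi\in C_c^\infty(0,\infty)$. This also holds for $\chi=1_{(0,1)}$.*

*Proof.* The expressions on the left are continuous in $u\in\mathcal B^*$ and in $a$, uniformly in $R\ge1$. It therefore suffices to prove (3.1) in $\Omega_+$, for smooth $a$ and for $u=\mathcal Dh$ with $h$ compactly supported.

Choose a smooth $m$ that vanishes near the support of $h$ and equals $ra(\hat x)$ for large $r$. There, $\nabla^2m=O(1/r)$, $\nabla^2m\,\hat x=0$ and $\Delta^2m=O(r^{-3})$. By (2.1) and Lemma 2.4, $\operatorname{div}J_m\in L^1(\Omega_+)$ and $J_m\cdot\nu\in L^1(\Gamma)$. With $\tilde\chi(s)=\int_s^\infty\chi$, we have
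$$\frac1R\int_{\Omega_+}\chi(r/R)J_m\cdot\hat x=\int_{\Omega_+}\tilde\chi(r/R)\operatorname{div}J_m+\int_\Gamma\tilde\chi(r/R)J_m\cdot\nu .$$
The right side tends to $\tilde\chi(0)$ times a number independent of $\chi$. Since $\nabla u\simeq ik_+\hat xu$, replacing $J_m\cdot\hat x$ by $k_+^2a|u|^2$ changes the left side by $o(1)$. This proves (3.1), and the case $\chi=1_{(0,1)}$ follows by approximation.

Finally, suppose that $\theta_d<f^*(\theta')$. There are $c>0$ and $R_j\to\infty$ such that the ball of radius $cR_j$ about $R_j\theta$ lies in $\Omega_-$. Take $\chi$ supported near $1$, $a$ supported near $\theta$, and $R=R_j$ in (3.1). This shows that $\lambda_+$ vanishes near $\theta$. ∎

**Lemma 3.2.** *If $u\in\mathcal O$ and $a\in C_c^\infty(\Sigma_\pm)$ is real, then $a(\hat x)u\simeq W_\pm A$ for some $A\in L^2(\mathbb S^{d-1})$.*

*Proof.* By closedness we may take $u=\mathcal Dh$ with $h$ compactly supported, and the upper sign. Choose $m$ as in the last proof, now also supported in $\Omega_+$ at positive distance from $\Gamma$. Since $Mu\simeq ik_+au$, it suffices to treat $Mu$. We have
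$$[\Delta,M]=2\operatorname{div}(\nabla^2m\,\nabla)+\tfrac12\Delta^2m .$$
For $\psi\in C_c^\infty(\mathbb R^d)$, let $e_\varepsilon\in H^2(\mathbb R^d)$ solve $(\Delta+(1+i\varepsilon)^2k_+^2)e_\varepsilon=-\psi$. With $u_\varepsilon=\mathcal D_\varepsilon h$, integration by parts gives
$$\int\psi\,Mu_\varepsilon=\int\Big(2\nabla^2m(\nabla u_\varepsilon,\nabla e_\varepsilon)-\tfrac12(\Delta^2m)u_\varepsilon e_\varepsilon\Big).\tag{3.2}$$
For large $r$ we have $|\nabla_\theta e_\varepsilon|+|e_\varepsilon|/r\le C_\psi r^{-(d+1)/2}$. By Lemma 2.2, the tails of the integral on the right are uniformly small. Hence (3.2) also holds for $u$ and the outgoing free solution $e=\lim e_\varepsilon$.

The free estimate of [2] reads $\|e_\varepsilon\|_{\mathcal B^*}+\|\nabla e_\varepsilon\|_{\mathcal B^*}\le C\|\psi\|_{\mathcal B}$. Combined with (2.1) for the multiplier $\langle x\rangle$ in free space, it gives
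$$\int\big(\langle x\rangle^{-1}|\nabla_\theta e|^2+\langle x\rangle^{-3}|e|^2\big)\le C\|\psi\|^2_{\mathcal B}.$$

Define $w_N$ by letting $\int\psi w_N$ be the right side of (3.2), with $\varepsilon=0$ and the integration restricted to $B_N$. Then $w_N$ is the outgoing free field of a compactly supported source in $H^{-1}$, so it has a classical far-field expansion. By Cauchy–Schwarz and duality,
$$\|Mu-w_N\|^2_{\mathcal B^*}\le C\int_{r>N}\Big(\frac{|\nabla_\theta u|^2}r+\frac{|u|^2}{r^3}\Big)\to0 .$$
Closedness completes the proof. ∎

**Theorem 3.3.** *Let $f$ be any Lipschitz function, $g\in\mathcal B$ and $u=\mathcal Gg$. There are functions $u^\infty_\pm\in L^2(\Sigma_\pm)$, extended by zero, and finite positive measures $\mu_\pm$ on $\Lambda_\pm$, such that*
$$u=W_+u^\infty_++W_-u^\infty_-+u_{Res},$$
$$\lim_{R\to\infty}\frac1R\int_{B_R\cap\Omega_\pm}a(\hat x)|u_{Res}|^2=\int_{\Lambda_\pm}a\,d\mu_\pm\qquad\text{for all }a\in C(\mathbb S^{d-1}).\tag{3.3}$$
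*The emitted power is*
$$\operatorname{Im}\int u\bar g=\sum_\pm k_\pm\Big(\int_{\Sigma_\pm}|u^\infty_\pm|^2+\mu_\pm(\Lambda_\pm)\Big).\tag{3.4}$$

*Proof.* By Lemma 2.5, $u\in\mathcal O$. The amplitudes in Lemma 3.2 are unique, so they have the form $au^\infty_\pm$ with $u_\pm^\infty\in L^2_{loc}(\Sigma_\pm)$. By (3.1), $\lambda_\pm=|u^\infty_\pm|^2d\theta$ on $\Sigma_\pm$. In particular $u^\infty_\pm\in L^2(\Sigma_\pm)$. Let $\mu_\pm$ be the restriction of $\lambda_\pm$ to $\Lambda_\pm$.

Dominated convergence in the direction shows that $1_{\Omega_\mp}W_\pm u^\infty_\pm\simeq0$. Let $a_n\in C_c^\infty(\Sigma_+)$ increase to $1_{\Sigma_+}$. Then
$$1_{\Omega_+}u_{Res}\simeq1_{\Omega_+}(1-a_n)u-W_+\big((1-a_n)u^\infty_+\big).$$
The last term tends to zero in $\mathcal B^*$ as $n\to\infty$, and $(1-a_n)^2\lambda_+\to\mu_+$. This proves (3.3) for the upper sign, and the lower sign is the same.

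Green's formula gives $\operatorname{Im}\int_{\partial B_r}\bar u\,\partial_ru=\operatorname{Im}\int_{B_r}u\bar g$. Averaging over $0<r<R$ and using (1.2) and (3.1), we obtain (3.4). ∎

**Proposition 3.4.** *If $f$ is positively homogeneous of degree one for large $|x'|$, then $\mu_\pm=0$ for every $g\in\mathcal B$.*

*Proof.* It suffices to show that $1_{\Omega_+}\mathcal Dh\simeq W_+A$ for some $A$, when $h$ has compact support. Outside a ball, $\Omega_+$ coincides with a cone above a Lipschitz graph. Cutting off $\mathcal D_\varepsilon h$ near the origin and using Lemma 2.4, we reduce to this exact cone.

Let $Y_l$ be the Dirichlet eigenfunctions of its spherical cross-section. Finite sums $\sum h_l(r)Y_l(\hat x)$ with $h_l\in C_c^\infty(0,\infty)$ are dense in $\mathcal B$ on the cone. For these sources, separation of variables gives finite sums of outgoing Hankel functions, which have the required form. Closedness finishes the proof. ∎

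In general the measures $\mu_\pm$ cannot be omitted. The reason is that a whispering-gallery wave (see [3] for such waves) can follow the interface all the way to infinity.

**Proposition 3.5.** *Let $d=2$ and $1/2<\gamma<3/4$. Suppose that $f(x_1)=-x_1^\gamma$ for $x_1\ge1$. For some source point $y$, the measure $\mu_++\mu_-$ of $G(\cdot,y)$ has an atom at $e_1=(1,0)$. In particular, $\sqrt r\,G(x,y)$ is unbounded as $r\to\infty$.*

*Proof.* Define a continuous seminorm on $\mathcal B^*$ by
$$[u]^2=\lim_{\delta\to0}\limsup_{R\to\infty}\frac1R\int_{B_R\cap\{|\hat x-e_1|<\delta\}}|u|^2 .$$
By Theorem 3.3, $[\mathcal Gg]^2=(\mu_++\mu_-)(\{e_1\})$. Appendix B constructs a function $v$ on $\Omega_+\cap\{x_1>1\}$, vanishing on $\Gamma$, with $v,\nabla v\in\mathcal B^*$ and
$$(\Delta+k_+^2)v\in\mathcal B,\qquad\partial_\nu v\in L^2(\Gamma),\qquad\nabla v\simeq ik_+\hat xv,\qquad[v]>0.\tag{3.5}$$

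Let $v_N=\chi(x_1/N)v$, extended by zero, with $\chi$ as in Lemma 2.3. Then
$$(\Delta+k^2)v_N=-g_N+\psi_N\delta_\Gamma,\qquad g_N\in\mathcal B,\quad\|\psi_N\|_{L^2(\Gamma)}\to0 .$$
Apply Green's formula to $v_N$ and $\mathcal Gh$, with $h\in C_c^\infty$, using a radial cutoff. The terms at infinity cancel because both functions satisfy (1.2). By the symmetry of $\mathcal G$,
$$\int(v_N-\mathcal Gg_N)h=-\int_\Gamma\psi_N\,\mathcal Gh .$$
Thus $\|v_N-\mathcal Gg_N\|_{\mathcal B^*}\to0$, by (2.5). Since $[v_N]=[v]$, we get $[\mathcal Gg_N]>0$ for large $N$. By density, $[\mathcal Gg]>0$ for some $g\in C_c^\infty$.

Finally, $\mathcal Gg=\int G(\cdot,y)g(y)\,dy$ by uniqueness. Remark 2.7 and the triangle inequality then show that $[G(\cdot,y)]>0$ for some $y$. ∎

## 4. Uniform far-field asymptotic analysis of $G(x,y)$ for an interface of bounded height

In this section $\sup|f|<b$ and $S=\{|x_d|<b\}$. The number $b$ may be taken as large as we wish. Estimates of the following kind are known [5, 12]; we include a short proof.

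**Lemma 4.1.** *If $g\in L^2$ is supported in $\overline S$, then $\|\mathcal G_\varepsilon g\|_{H^1(S)}\le C\|g\|_{L^2}$.*

*Proof.* Put $u=\mathcal G_\varepsilon g$, $\rho=\operatorname{sech}(x_d/4b)$ and $w=\rho u$. Use (2.2) with $m=m(x_d)$ and $m''=\rho^2$. Since $(\log\rho)''=-\rho^2/(16b^2)$, integration by parts turns it into
$$\int|\partial_dw|^2-\frac1{32b^2}\int\rho^2|w|^2\le CF.$$
On each vertical line and for every $\delta>0$,
$$|w(x',t)|^2\le(1+\delta)(|t|+b)\int_{\mathbb R}|\partial_dw|^2dx_d+C_\delta|u(x',f(x'))|^2 .$$
Also,
$$\frac1{32b^2}\int_{\mathbb R}\rho^2(|t|+b)\,dt=\log2+\frac14<1 .$$
Taking $\delta$ small and using $\int_\Gamma|u|^2\le CF$, we obtain $\int|\partial_dw|^2\le CF$. Hence $\int_{|x_d|<b+1}|u|^2\le CF$. Caccioppoli's inequality now gives
$$\|u\|^2_{H^1(S)}\le CF\le C\|g\|_{L^2}\|u\|_{H^1(S)}.\qquad∎$$

**Proposition 4.2.** *If $f$ is bounded, then $\mu_\pm=0$ for every $g\in\mathcal B$, in every dimension.*

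*Proof.* By density we may assume that $g$ has compact support in $S$. By Lemma 4.1, $u=\mathcal Gg$ lies in $L^2(S)$, and the traces of $\mathcal G_\varepsilon g$ on $\{x_d=b\}$ are bounded in $L^2$.

Apply the argument of Lemma 2.5 in the half-space $\{x_d>b\}$. It shows that $u$ is there a $\mathcal B^*$-limit of functions $\psi+\mathcal Dh$, where $\mathcal D$ now refers to this half-space. These have classical far fields by the method of images. The same applies in $\{x_d<-b\}$, so $u_{Res}\simeq0$. ∎

Now let $d=2$, and let $G_0$ be the Green function for $f=0$. We use the following results from [1, Sections 2 and 3].

* Expansion (1.3) holds for $G_0$, uniformly in the direction and for $y$ in bounded sets. The remainder is $O(r^{-3/2})$ for $\hat x$ near $\pm e_1$.
* The explicit pattern $G_0^\infty(\cdot,y)$ is Hölder continuous of order $1/2$ on each half circle and is $O(|\hat x_2|)$, uniformly for bounded $y$. It satisfies $G_0^\infty(\hat x,y)=e^{-ik_\pm\hat x_1y_1}G_0^\infty(\hat x,(0,y_2))$.

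The function $G_0$ is invariant under horizontal translations and has a logarithmic singularity on the diagonal. Hence, for $z\in S$,
$$|G_0(x,z)|\le C|x-z|^{-1/2}\quad(x\in\mathbb R^2),\qquad|G_0(x,z)|\le C|x-z|^{-3/2}\quad(x\in S).\tag{4.1}$$

**Theorem 4.3.** *Let $d=2$, let $f$ be bounded and Lipschitz, and fix $R_0>0$. Let $g\in L^2$ be supported in $B_{R_0}$, and put $u=\mathcal Gg$. Then $u^\infty_\pm$ are Hölder continuous of order $1/2$, and*
$$\Big|u(x)-\frac{e^{ik_\pm r}}{\sqrt r}u_\pm^\infty(\hat x)\Big|\le C\|g\|_{L^2}\,r^{-3/4},\qquad\pm x_2>0,\tag{4.2}$$
*for all large $r$, uniformly in the direction. In particular, (1.3) and the corresponding expansion of $\nabla_yG$ hold uniformly for $y$ in bounded sets.*

*Proof.* Take $b>R_0$ and $\|g\|_{L^2}=1$.

**Step 1: an integral equation.** Let $V$ be $k^2$ minus the corresponding coefficient for $f=0$. It is bounded and supported in $S$. Let $K_\varepsilon$ be the solution operator of the flat medium, restricted to $L^2(S)$. Let $K$ be the operator on $L^2(S)$ with kernel $G_0$.

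We claim that $K_\varepsilon\to K$ in norm. Put $s_\pm=(\xi^2-(1+i\varepsilon)^2k_\pm^2)^{1/2}$, with values in the closed fourth quadrant. After Fourier transformation in $x_1$, the kernel of $K_\varepsilon$ is
$$\frac{e^{-s_+|x_2-z_2|}-e^{-s_+(x_2+z_2)}}{2s_+}+\frac{e^{-s_+(x_2+z_2)}}{s_++s_-}\quad(x_2,z_2>0),\qquad\frac{e^{-s_+x_2+s_-z_2}}{s_++s_-}\quad(x_2>0>z_2),$$
and the other cases are symmetric. Since $k_+\ne k_-$, the sum $s_++s_-$ never vanishes. These kernels are therefore continuous up to $\varepsilon=0$, and they are $O(1/|\xi|)$ at infinity. This proves the claim, for a strip of any width.

Put $V_\varepsilon=(1+i\varepsilon)^2V$. On $L^2(S)$ the operator $I-V_\varepsilon K_\varepsilon$ has the inverse $I+V_\varepsilon\mathcal G_\varepsilon$, which is uniformly bounded by Lemma 4.1. So $I-VK$ is invertible, and
$$u(x)=\int_SG_0(x,z)\sigma(z)\,dz,\qquad\sigma=(I-VK)^{-1}g.$$

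**Step 2: decay of $\sigma$.** We use a commutator argument in the spirit of [9]. Put $n(R)=\|\sigma\|_{L^2(|z_1|>R)}$ and $\chi_R=\chi(|x_1|/R)$, with $\chi$ as in Lemma 2.3. For large $R$,
$$(I-VK)\chi_R\sigma=V[\chi_R,K]\sigma .$$
By (4.1) and Schur's test, $\|[\chi_R,K]\|\le CR^{-1/2}$. For $|z_1|<R/2$ we also have $\|\chi_RG_0(\cdot,z)\|_{L^2(S)}\le C/R$. Therefore
$$n(2R)\le\frac CR\int_{|z_1|<R/2}|\sigma|+CR^{-1/2}n(R/2).$$
We apply this three times, estimating the integral by Cauchy–Schwarz on dyadic pieces. Starting from $n\le C$, we get first $n(R)\le CR^{-1/2}$, then $n(R)\le CR^{-1}\log R$, and finally
$$n(R)\le CR^{-1},\qquad\int_{|z_1|>R}|\sigma|\le CR^{-1/2},\qquad\int_{|z_1|<R}z_1^2|\sigma|\le CR^{3/2}.\tag{4.3}$$

**Step 3: the far field.** Define
$$u^\infty_\pm(\hat x)=\int_SG_0^\infty(\hat x,z)\sigma(z)\,dz .$$
By (4.3), $\int\min(1,\delta|z_1|)|\sigma|\le C\delta^{1/2}$. This gives the Hölder continuity.

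Let $|z_1|\le\sqrt r$ and $\tilde x=x-(z_1,0)$. Then $|\tilde x|=r-\hat x_1z_1+O(z_1^2/r)$. The direction of $\tilde x$ lies in the same half circle as $\hat x$, at distance $O(r^{-1/2})$ from it. Applying (1.3) to $G_0(\tilde x,(0,z_2))$, we find
$$\Big|G_0(x,z)-\frac{e^{ik_\pm r}}{\sqrt r}G_0^\infty(\hat x,z)\Big|\le C\big(r^{-3/4}+r^{-3/2}z_1^2\big).$$
By (4.3), the integral of this bound against $|\sigma|$ over $|z_1|\le\sqrt r$ is $O(r^{-3/4})$.

For $|z_1|>\sqrt r$ we estimate the two kernels separately. The far-field kernel is $O(r^{-1/2})$, and so is $G_0(x,z)$ when $|x-z|\ge r/2$. By (4.3), these parts contribute $O(r^{-3/4})$. The remaining part, where $|x-z|<r/2$, contributes at most
$$C(\log r)^{1/2}\,n(r/4)=O(r^{-3/4}),$$
by (4.1) and Cauchy–Schwarz. This proves (4.2), and (1.3) follows from Remark 2.7.

By symmetry, $G(x,\cdot)$ solves the homogeneous equation on any fixed ball when $r$ is large. By (1.3), so does the locally uniform limit $G^\infty(\hat x,\cdot)$, and hence so does the remainder. Interior $C^1$ estimates give the assertion for $\nabla_yG$. ∎

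**Remark 4.4.** The exponent $3/4$ cannot be improved in this class, since it is attained for $f=0$ [1].

## 5. Far-field asymptotics of the solution to the scattering problem with buried obstacles

We now allow obstacles or inhomogeneities of any kind inside a ball $B_{R_0}$.

**Theorem 5.1.** *Let $u^s\in H^2_{loc}(\mathbb R^d\setminus\overline{B_{R_0}})$ solve $\Delta u^s+k^2u^s=0$, and let it satisfy (1.2) with the integral restricted to $r>R_0+1$. Then $u^s$ has the expansion and satisfies the relation (3.3) of Theorem 3.3, with $\mu_\pm=0$ in the cases of Propositions 3.4 and 4.2. If $d=2$ and $f$ is bounded, then $u^s$ satisfies (4.2), with $\|g\|_{L^2}$ replaced by $\|u^s\|_{H^1(R_0+1<r<R_0+2)}$.*

*Proof.* Let $\zeta$ be smooth, equal to $0$ on $B_{R_0+1}$ and to $1$ outside $B_{R_0+2}$. By the uniqueness in Theorem 2.6, $\zeta u^s=\mathcal Gg$ with $g=-[\Delta,\zeta]u^s$. The results of Sections 3 and 4 apply. ∎

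**Remark 5.2.** For an absorbing penetrable obstacle, the scattered field exists and is unique. Let $q\in L^\infty$ have compact support, with $\operatorname{Im}q\ge0$ everywhere and $\operatorname{Im}q>0$ on some ball. For the coefficient $k^2+q$ and a source point $y$ outside the support of $q$, the problem is
$$u^s-\mathcal G(qu^s)=\mathcal G(qG(\cdot,y)).$$
By (2.5), this is a Fredholm equation in $L^2$ of a ball containing the support of $q$. If $u=\mathcal G(qu)$, then (3.4) gives $\int(\operatorname{Im}q)|u|^2\le0$. So $u$ vanishes on a ball, and hence everywhere by unique continuation.

## 6. Conclusion

For two media separated by a Lipschitz graph, the outgoing Green function exists at every frequency and is characterized by the Sommerfeld condition in the mean. Its power is divided between a far-field pattern and a measure on the horizon. In the plane, the sharp uniform expansion known for the flat interface holds for every interface of bounded height.

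Some questions are not settled here. We have not determined the exact growth of $f$ at which the horizon measure first appears, and Theorem 3.3 gives no rate of convergence. We have also not treated uniqueness for lossless buried obstacles, or media with more than two layers.

## Appendix A. Proof of formula (2.4)

Put $U=r^\alpha e^{-i\kappa r}v_\varepsilon$, $W=r^\alpha e^{-ikr}v$ and $c=\alpha(\alpha-1)$. A prime denotes $\partial_r$, and the subscript $\mathbb S$ denotes operators on the unit sphere. The two Helmholtz equations become
$$U''+2i\kappa U'+r^{-2}(\Delta_{\mathbb S}-c)U=0,\qquad\bar W''-2ik\bar W'+r^{-2}(\Delta_{\mathbb S}-c)\bar W=0 .$$
Since $\kappa=k+i\eta$, they give
$$(e^{-2\eta r}U'\bar W')'=-e^{-2\eta r}r^{-2}\big[\bar W'(\Delta_{\mathbb S}-c)U+U'(\Delta_{\mathbb S}-c)\bar W\big].$$
Set
$$E=\nabla_{\mathbb S}U\cdot\nabla_{\mathbb S}\bar W+cU\bar W,\qquad P=\bar W'\nabla_{\mathbb S}U+U'\nabla_{\mathbb S}\bar W.$$
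The bracket equals $\operatorname{div}_{\mathbb S}P-E'$. Therefore
$$\big[e^{-2\eta r}(U'\bar W'-r^{-2}E)\big]'+e^{-2\eta r}r^{-2}\operatorname{div}_{\mathbb S}P=2\Big(\eta+\frac1r\Big)e^{-2\eta r}r^{-2}E .$$
Now
$$U'\bar W'=r^{d-1}e^{\eta r}Y_\varepsilon\bar Y,\qquad r^{-2}E=r^{d-1}e^{\eta r}Q,\qquad r^{-1}P=r^{d-1}e^{\eta r}(\bar Y\nabla_\theta v_\varepsilon+Y_\varepsilon\nabla_\theta\bar v).$$
So the left side is $r^{d-1}\operatorname{div}Z$, and (2.4) follows. ∎

## Appendix B. Construction of the function in (3.5)

Write $k=k_+$, $t=x_1\ge1$ and $z=x_2-f(t)>0$. Let $-a$ be a zero of the Airy function and put $A(s)=\operatorname{Ai}(s-a)$. Then $A(0)=0$ and $A''=(s-a)A$, and $A$ and its derivatives decay rapidly. Define
$$\ell=(2k^2f'')^{-1/3}=c\,t^{(2-\gamma)/3},\qquad 2k\vartheta'=k^2f'^2-a\ell^{-2},$$
$$\Theta=kf'z+\frac{k\ell'z^2}{2\ell}+\vartheta(t),\qquad\Psi=\ell^{-1/2}A(z/\ell)e^{i\Theta},\qquad v=e^{ikt}\Psi .$$
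Substitution, with $\partial_{x_1}=\partial_t-f'\partial_z$, gives
$$2ik\,\partial_{x_1}\Psi+\partial^2_{x_2}\Psi=-k^2\frac{\ell''}{\ell}z^2\Psi .$$
The right side has $L^2(dx_2)$ norm $O(\ell^2t^{-2})=O(t^{-2(1+\gamma)/3})$.

Put $s=z/\ell$. Because $\gamma>1/2$, each of
$$t^{-1},\quad f'^2,\quad |f'|/\ell,\quad \ell^{-2},\quad |f'\ell'|,\quad \ell^2t^{-2}$$
is $O(t^{2\gamma-2})$. Hence, for $j=1,2$, the derivatives $\partial_{x_1}^j$ of $s$, $\Theta$ and $\log\ell$ are $O(t^{j(2\gamma-2)}(1+s)^2)$. It follows that $\|\partial^2_{x_1}\Psi\|_{L^2(dx_2)}=O(t^{4\gamma-4})$, and so
$$\|(\Delta+k^2)v\|_{L^2(dx_2)}\le C\big(t^{-2(1+\gamma)/3}+t^{4\gamma-4}\big).$$
For $1/2<\gamma<3/4$ this is $O(t^{-1-\delta})$ with $\delta>0$. The same estimate holds after multiplication by any power of $1+s$, and $r\le Ct(1+s)$. Hence $\langle x\rangle^{(1+\delta)/2}(\Delta+k^2)v\in L^2$, which implies $(\Delta+k^2)v\in\mathcal B$.

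On $\Gamma$ we have $v=0$ and $|\partial_\nu v|^2\le C\ell^{-3}\le Ct^{\gamma-2}$, which is integrable.

Finally, $\int|v|^2dx_2=\int_0^\infty A^2\,ds>0$ for every $t$. Both $\nabla v-ike_1v$ and $(\hat x-e_1)v$ have $L^2(dx_2)$ norm $O(t^{\gamma-1})$. Thus $v,\nabla v\in\mathcal B^*$, $\nabla v\simeq ik\hat xv$ and $[v]^2=\int_0^\infty A^2\,ds$. ∎
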